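\documentclass[11pt]{amsart}
\usepackage{amssymb,stmaryrd}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\W}{\mathcal W}
\newcommand{\GG}{\mathbf G}
\newcommand{\HH}{\mathbf H}
\newcommand{\NN}{\mathbf N}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\UU}{\mathbf U}
\newcommand{\VV}{\mathbf V}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\hp}{\widehat p}
\newcommand{\cga}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\rk}{rk}
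\DeclareMathOperator{\RG}{RG}
\DeclareMathOperator{\Tor}{Tor}

\title{On the $p$-genus of locally quasiconvex hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morales proved that two-generated subgroups are free in every finitely generated residually-$p$ group with the pro-$p$ completion of a free or hyperbolic surface group, and asked whether the same holds for hyperbolic limit groups. We show that it does. More generally, let $\Ga$ be any locally quasiconvex hyperbolic group that is residually finite rationally $p$ (RFR$p$). If $G$ is finitely generated, residually-$p$ and has the same pro-$p$ completion as $\Ga$, then two-generated subgroups of $G$ are free, and $G$ is again hyperbolic, locally quasiconvex and RFR$p$. The new ingredient is that every non-zero class in $H_2(\Ga;\mathbb F_p)$ is detected by a cup product of two cocycles with values in the Hughes-free division ring of $\Ga$.
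\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. The \emph{$p$-genus} of a finitely generated group $\Ga$ consists of the finitely generated residually-$p$ groups whose pro-$p$ completion is isomorphic to $\Ga_{\hp}$. It can be large even when $\Ga$ is free, and one would like to know which features of $\Ga$ its members retain. Baumslag \cite[Theorem 4.2]{Bau} showed that two-generated subgroups of parafree groups are free. Morales \cite[Theorem A]{Mor} extended this to the $p$-genus of a free group or a closed hyperbolic surface group. He asked, in the introduction of that paper, whether it holds in the $p$-genus of every hyperbolic limit group.

Our main result answers this question in a wider setting. A hyperbolic group is \emph{locally quasiconvex} if all its finitely generated subgroups are quasiconvex. The RFR$p$ condition of Koberda--Suciu \cite{KS}, recalled in Section~\ref{prelim}, is the version of Agol's RFRS condition for a single prime.

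\begin{thmA}\label{main}
Let $\Ga$ be a locally quasiconvex hyperbolic RFR$p$ group, and let $G$ be a finitely generated residually-$p$ group with $G_{\hp}\cong\Ga_{\hp}$. Then:
\begin{itemize}
\item[(i)] Two-generated subgroups of $G$ are free.
\item[(ii)] The group $G$ is hyperbolic, locally quasiconvex and RFR$p$. If $G\neq1$, it is also virtually free-by-cyclic and virtually compact special.
\end{itemize}
\end{thmA}

This is proven in Section~\ref{genus}. Part (i) fails for three generators already when $\Ga$ is free, as Baumslag's non-free parafree group $\langle a,b,c\mid a^2b^2=c^3\rangle$ shows. Finitely generated subgroups of right-angled Artin groups are RFR$p$ for all $p$ \cite{KS}. So the theorem applies, at every prime, to a finite-index subgroup of any locally quasiconvex hyperbolic virtually special group. For limit groups no passage to finite index is needed.

\begin{corA}\label{limit}
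Let $L$ be a hyperbolic limit group or a closed hyperbolic surface group, and let $p$ be any prime. Every group in the $p$-genus of $L$ is hyperbolic and locally quasiconvex, and its two-generated subgroups are free.
\end{corA}

The argument of \cite{Mor} starts from two facts about the completion: it is residually torsion-free nilpotent, and its two-generated closed subgroups are free. Using the pro-$p$ analogues of limit groups studied by Kochloukova--Zalesskii \cite{KZ}, Morales also verified these facts for certain free products of doubles of free groups. For a general $\Ga$ we have no explicit description of $\Ga_{\hp}$, and most of our work goes into the following theorem. The \emph{rank gradient} of a finitely generated pro-$p$ group $\HH$ is
\[\RG(\HH)=\inf_{\VV}\frac{d(\VV)-1}{|\HH:\VV|},\]
where $\VV$ runs over the open normal subgroups and $d(\VV)$ is the minimal number of generators.

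\begin{thmA}\label{char}
For a finitely generated residually-$p$ group $G$, the following are equivalent.
\begin{enumerate}
\item The group $G$ is hyperbolic, locally quasiconvex and RFR$p$.
\item The pro-$p$ group $G_{\hp}$ is RFR$p$, and each of its finitely generated closed subgroups is procyclic or has positive rank gradient.
\end{enumerate}
When they hold, two-generated closed subgroups of $G_{\hp}$ are free pro-$p$.
\end{thmA}

The closest earlier results on the geometric side concern free completions. Tursunbaev--Ignatev \cite{TI} proved that finitely generated parafree groups are virtually free-by-cyclic. Ionin--Ivanov--Kuzminskiy--Mikhailov \cite[Theorem B]{IIKM} proved that finitely generated subgroups of the pronilpotent completion of a free group are hyperbolic, locally quasiconvex and virtually compact special. Our implication (2)$\Rightarrow$(1) follows their methods: we adapt the argument of \cite{TI}, and then invoke Linton's theorems \cite{Lin1,Lin2} as in \cite{IIKM}.

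The new direction is (1)$\Rightarrow$(2), which passes from the geometry of a group to its completion. We show that local quasiconvexity forces a cup product pairing on $H_2(\Ga;\mathbb F_p)$ to be non-degenerate (Theorem~\ref{pairing}). This is a condition on the ranks of finitely many matrices, so it survives in virtually abelian quotients, and hence in $\Ga_{\hp}$. A closed subgroup of rank gradient zero cannot support a non-zero value of the pairing, so it must be free. To prove that $\Ga_{\hp}$ is RFR$p$ we combine the pairing with ranks twisted by finite-dimensional modules. Twisting by modules is used in a related way in \cite{JL}.

We do not describe the two-generated subgroups in the $p$-genus of a non-hyperbolic limit group, and we leave the following open.

\begin{question}
Does Theorem~\ref{main}(i) remain true if RFR$p$ is weakened to torsion-free and residually-$p$?
\end{question}

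\subsection{Organisation of the paper}
Section~\ref{prelim} collects background on RFR$p$ groups and rank functions. Section~\ref{lq} gives an algebraic criterion for local quasiconvexity. We study the pairing in Section~\ref{pairsec} and apply it to pro-$p$ completions in Section~\ref{prop}. The results above are deduced in Section~\ref{genus}.

\section{RFR$p$ groups, division rings and ranks}\label{prelim}

Throughout, $k=\mathbb F_p$. We write $I_G$ for the augmentation ideal of $kG$ and $\otimes_G$ for $\otimes_{kG}$. Bold letters denote pro-$p$ groups. For these, $I_\GG$ is the augmentation ideal of $k\cga\GG$, and homology, tensor products and module maps are understood in the continuous sense.

\subsection{RFR$p$ groups}
Let $G$ be finitely generated and put $G_0=G$. Let $N_j$ be the preimage in $G_j$ of the torsion subgroup of $G_j^{\rm ab}$, and put $G_{j+1}=N_jG_j^p$. Then $N_{j+1}\leq N_j\leq G_{j+1}$, and we write
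\[N_\infty=\bigcap_jN_j=\bigcap_jG_j.\]
The group is \emph{RFR$p$} if $N_\infty=1$. The same definition applies to a finitely generated pro-$p$ group $\GG$, giving subgroups $\GG_j$, $\NN_j$ and $\NN_\infty$.

Homomorphisms respect these series. Hence the property passes to finitely generated subgroups, abstract or closed, and finitely generated residually free groups have it. The quotient $G/N_j$ is virtually abelian and poly-$\Z$, since $G/N_0$ and all $N_i/N_{i+1}$ are free abelian. Likewise $\QQ_j=\GG/\NN_j$ is virtually abelian and poly-$\Z_p$. So RFR$p$ groups are torsion-free. Abstract RFR$p$ groups are RFRS.

If $\GG=G_{\hp}$, then $G_j$ is the preimage of $\GG_j$ in $G$, and
\begin{equation}\label{tower}
\GG_j=(G_j)_{\hp},\qquad \GG_j/\NN_j=(G_j/N_j)\otimes\Z_p.
\end{equation}

\subsection{Hughes-free division rings}
Let $G$ be a finitely generated residually poly-$\Z$ group, for instance a RFRS group. Then $kG$ has a unique Hughes-free division ring of fractions $\D_G$. We use the following facts, for which see \cite[Theorem 1.2 and Corollary 1.3]{Jai} and \cite[Section 3]{OS}.
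\begin{itemize}
\item[(D1)] Let $(M_j)$ be a descending chain of normal subgroups with trivial intersection and poly-$\Z$ quotients. The rank over $\D_G$ of a matrix over $kG$ equals its rank over the Ore division ring of $k[G/M_j]$ for all large $j$.
\item[(D2)] For $H\leq G$, the division closure of $kH$ in $\D_G$ is $\D_H$. If $H$ has finite index, then $\D_G=\D_H\otimes_HkG=kG\otimes_H\D_H$.
\item[(D3)] If $G=K\rtimes\langle t\rangle$ with $t$ of infinite order, then $\D_G$ is the Ore division ring of the skew Laurent polynomial ring $\D_K[t^{\pm1}]$. So it embeds in $\D_K(\!(t)\!)$ and in $\D_K(\!(t^{-1})\!)$.
\item[(D4)] If $K$ is free, then $\D_K$ embeds in the Malcev--Neumann ring $k(\!(K)\!)$ of any bi-order. For $F\leq K$, the elements of $\D_F$ are supported on $F$.
\end{itemize}

\subsection{Ranks over pro-$p$ groups}
Let $\GG$ be a finitely generated pro-$p$ group. The ring $\La_j=k\cga{\QQ_j}$ is a local noetherian domain \cite{AB}. We denote its division ring of fractions by $E_j$. For a matrix $B$ over $k\cga\GG$, let $\rk_j(B)$ be its rank over $E_j$.

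For an open normal subgroup $\VV$, let $\rk_\VV(B)$ be the $k$-rank of $B$ acting on row vectors over $k[\GG/\VV]$, divided by $|\GG:\VV|$. If $\VV'\leq\VV$, then $k[\GG/\VV']$ is filtered by copies of $k[\GG/\VV]$, so $\rk_{\VV'}(B)\geq\rk_\VV(B)$. Harris's theorem on the growth of coinvariants \cite[Theorem 2.1]{BLLS} gives
\begin{equation}\label{harris}
\rk_j(B)=\sup_{\VV\geq\NN_j}\rk_\VV(B).
\end{equation}
In particular, $\rk_j(B)$ is non-decreasing in $j$.

\begin{lem}\label{approx}
Let $H\leq\GG$ be a finitely generated abstract subgroup with $H\cap\NN_\infty=1$, and let $B$ be a matrix over $kH$. For large $j$, the rank of $B$ over $\D_H$ equals $\rk_j(B)$.
\end{lem}
\begin{proof}
The image of $H$ in $\QQ_j$ is poly-$\Z$. Its group algebra embeds in $\La_j$, so its Ore division ring embeds in $E_j$. Now apply (D1).
\end{proof}

\begin{lem}\label{rg}
Suppose that $\GG$ is RFR$p$ and that $\HH$ is the closed subgroup generated by $h_1,\dots,h_m$. Call a row $v\in k\cga\HH^m$ a \emph{relation} if $\sum_lv_l(h_l-1)=0$. Then
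\[\RG(\HH)=m-1-\max_{B,j}\rk_j(B),\]
where $B$ runs over the finite matrices whose rows are relations.
\end{lem}
\begin{proof}
For $\VV$ open and normal in $\HH$, the space $k[\HH/\VV]\otimes_\HH I_\HH$ has dimension $d(\VV)+|\HH:\VV|-1$. Hence
\[\frac{d(\VV)-1}{|\HH:\VV|}=m-1-\max_B\rk_\VV(B).\]
For $\UU$ open and normal in $\GG$, the rank $\rk_\UU(B)$ equals the rank $\rk_{\UU\cap\HH}(B)$ computed in $\HH$. The groups $\UU\cap\HH$ are cofinal in $\HH$, and every $\UU$ contains some $\NN_j$. So the formula follows from \eqref{harris}.
\end{proof}

\section{Local quasiconvexity of RFRS groups}\label{lq}

Local quasiconvexity enters our arguments through one consequence.

\begin{lem}\label{width}
Let $H$ be a subgroup of a torsion-free locally quasiconvex hyperbolic group. Let $\psi\colon H\to\Z$ be a homomorphism and let $F\leq\ker\psi$ be finitely generated. Then $F\cap gFg^{-1}=1$ for all $g\in H$ with $|\psi(g)|$ large enough.
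\end{lem}
\begin{proof}
Since $F$ is quasiconvex, $F\cap gFg^{-1}$ is infinite for only finitely many double cosets $FgF$ \cite[Lemma 1.2]{GMRS}. On each double coset contained in $H$, the map $\psi$ is constant.
\end{proof}

The \emph{Novikov ring} of $\psi\colon U\to\Z$ consists of the formal $k$-linear combinations of elements of $U$ with finite support in each set $\{\psi\leq n\}$. We need Kielak's theorem in the following form; see \cite[Theorem 5.2]{Kie}, and \cite{Fis} for arbitrary fields.

\begin{thm}\label{kielak}
Let $G\neq1$ be a finitely generated RFRS group, and let $T$ be a square matrix over $kG$ that is invertible over $\D_G$. There are a finite-index subgroup $U$ and an epimorphism $\psi\colon U\to\Z$ such that $T$, viewed as an endomorphism of a free $kU$-module, is invertible over the Novikov rings of both $\psi$ and $-\psi$.
\end{thm}

The next proof is that of \cite[Lemmas 3.2 and 4.1]{TI}, rewritten in the Cayley graph so that it does not require parafreeness.

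\begin{prop}\label{fibre}
Let $G\neq 1$ be a finitely generated RFRS group. Some finite-index subgroup $U$ has an epimorphism $\psi\colon U\to\Z$ whose kernel $K$ is the free product of a finitely generated group and a free group.
\end{prop}
\begin{proof}
Take a finite generating set $\X\sqcup\Y$ such that the elements $1\otimes(x-1)$, for $x\in\X$, form a basis of $\D_G\otimes_GI_G$. Write $1$-chains in the Cayley graph as $v=(v_\X,v_\Y)\in kG^\X\oplus kG^\Y$. The $\D_G$-span of the cycles projects isomorphically onto $\D_G^\Y$. So there are $|\Y|$ cycles forming a matrix $(P\ \ T)$ with $T$ invertible over $\D_G$, and every cycle satisfies
\begin{equation}\label{cycle}
v_\X=v_\Y T^{-1}P.
\end{equation}
If $\Y$ is empty, then $G$ is free and we are done. Otherwise, let $U$ and $\psi$ be given by Theorem~\ref{kielak}. Choose representatives $e$ of the $U$-orbits of edges, and give the edge $ue$ the \emph{height} $\psi(u)$.

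By (D2), right multiplication by $T^{-1}P$ has a matrix over $\D_U$ in this basis of edges. Expand its entries in both series rings of (D3). By \eqref{cycle}, there is then a constant $b$ with the following property. If the $\Y$-edges of a cycle have heights in $[-n,n]$, then all its edges have heights in $[-n-b,n+b]$.

Next, truncate the two Novikov inverses of $T$. This gives a constant $a$ such that every $\Y$-edge $e$, of height $h$, lies on two cycles of the following kind. The $\Y$-part of the first is $e$ plus edges with heights in $[h+1,h+a]$. The $\Y$-part of the second is $e$ plus edges with heights in $[h-a,h-1]$.

Let $\mathcal C$ be the $K$-invariant subgraph formed by all vertices, all $\X$-edges, and the $\Y$-edges with heights in $[-a,a]$. By induction on $|h|$, the endpoints of every $\Y$-edge are joined in $\mathcal C$. So $\mathcal C$ is connected. Its edges with heights outside $[-a-b,a+b]$ lie on no circuit of $\mathcal C$.

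Collapsing the other edges of $\mathcal C$ therefore yields a $K$-tree with trivial edge stabilisers. The collapsed edges form finitely many $K$-orbits. Hence the vertex stabilisers are finitely generated, and they are trivial outside finitely many orbits of vertices.
\end{proof}

\begin{cor}\label{criterion}
For a finitely generated RFRS group $G\neq1$, the following are equivalent.
\begin{itemize}
\item[(a)] The group $G$ is hyperbolic and locally quasiconvex.
\item[(b)] No subgroup of $G$ is an ascending HNN extension of a non-trivial finitely generated group.
\end{itemize}
In this case $G$ is virtually free-by-cyclic and virtually compact special, and it has cohomological dimension at most two.
\end{cor}
\begin{proof}
Lemma~\ref{width} shows that (a) implies (b). Assume (b), and take $U=K\rtimes\langle t\rangle$ from Proposition~\ref{fibre}. By Grushko's theorem, $K$ is the free product of a free group and finitely many finitely generated, freely indecomposable, non-cyclic groups $C_i$. By Kurosh's theorem, $t$ permutes the $K$-conjugacy classes of the $C_i$. If there were such a factor, it would be normalised by an element of $U\smallsetminus K$, contrary to (b). So $K$ is free.

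A finitely generated free-by-cyclic group that contains no mapping torus of a non-trivial finitely generated free group is hyperbolic and locally quasiconvex \cite[Corollary 1.2]{Lin1}. Finitely generated hyperbolic free-by-cyclic groups are cocompactly cubulated \cite{Lin2}, and hence virtually compact special \cite{Ago}. These properties pass from $U$ to $G$. The bound on the dimension follows from Serre's theorem, since $G$ is torsion-free.
\end{proof}

\section{A pairing on second homology}\label{pairsec}

We identify $H_2(G;k)=\Tor_1^{kG}(k,I_G)$ with the kernel of the multiplication map $I_G\otimes_GI_G\to I_G$. Given a ring homomorphism $kG\to R$, a \emph{left} (resp.\ \emph{right}) \emph{cocycle} is a map $I_G\to R$ of left (resp.\ right) $kG$-modules. For a right cocycle $c$, a left cocycle $w$ and $z=\sum a_i\otimes b_i\in H_2(G;k)$, we put
\[\langle z;c,w\rangle=\sum c(a_i)\,w(b_i)\in R.\]
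This is the value on $z$ of a cup product of $c$ and $w$. We use the same notation for pro-$p$ groups.

\begin{thm}\label{pairing}
Let $\Ga$ be a locally quasiconvex hyperbolic RFRS group, and let $0\neq z\in H_2(\Ga;k)$. There are cocycles $c$ and $w$ with values in $\D_\Ga$ such that $\langle z;c,w\rangle\neq0$.
\end{thm}

By Corollary~\ref{criterion}, $\Ga$ has a finite-index subgroup $U=K\rtimes\langle t\rangle$ with $K$ free. Let $\sigma$ denote conjugation by $t$, and put $S=\D_K[t^{\pm1}]$. Fix a basis $\X$ of $K$ and regard $\D_K$ as a subring of $k(\!(K)\!)$.

Let $F\leq K$ be finitely generated. For $|n|$ large, Lemma~\ref{width} shows that $\sigma^n(F)$ meets every $K$-conjugate of $F$ trivially. Consequently
\begin{equation}\label{sparse}
\bigl|\,aFb\cap a'\sigma^n(F)b'\,\bigr|\leq1\qquad\text{for all }a,b,a',b'\in K.
\end{equation}

Consider the left module $M=I_U/kU(t-1)$ and the right module $M'=I_U/(t-1)kU$. Both are naturally identified with $I_K$. The group $K$ acts by multiplication, and $t$ acts as $\sigma$ on $M$ and as $\sigma^{-1}$ on $M'$.

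\begin{lem}\label{free}
The $S$-modules $S\otimes_UM$ and $M'\otimes_US$ are free.
\end{lem}
\begin{proof}
By symmetry it is enough to treat $V=S\otimes_UM=\D_K\otimes_KI_K$. This is a $\D_K$-vector space with basis $\{x-1\}_{x\in\X}$, and it contains $I_K$. It is finitely generated over the principal ideal domain $S$. So we must show that its torsion submodule $Z$ vanishes. Note that $tZ=Z$ and that $Z$ has finite dimension over $\D_K$.

Suppose that $Z\neq0$, and let $\zeta_1,\dots,\zeta_m$ be a basis of $Z$ in reduced echelon form. Choose a finite set $\Y\subseteq\X$ such that, with $F=\langle\Y\rangle$, all coordinates of the $\zeta_i$ lie in $\D_F$ and those outside $\Y$ vanish. Take $n$ as in \eqref{sparse} and write
\[\zeta=t^n\zeta_1=\sum_iv_i\zeta_i.\]
By the echelon form, each $v_i$ is a coordinate of $\zeta$. The coordinates of $\zeta$ lie in $\D_{\sigma^n(F)}\cdot kK$, so they are supported on finitely many cosets $\sigma^n(F)b$.

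Pick a coset $gF$ that meets the support of some coordinate of $\zeta$. Let $\pi$ be the map that restricts a series to $gF$, applied coordinatewise to vectors. Since $\pi$ is right $\D_F$-linear,
\[f:=\pi(\zeta)=\sum_i\pi(v_i)\zeta_i.\]
By \eqref{sparse}, the $\pi(v_i)$ and the coordinates of $f$ have finite support. So $f$ is a non-zero element of $Z\cap I_K$.

Now $Z\cap I_K$ is $\sigma$-invariant and contained in $kK\cdot I_F$. Hence $f$, as an element of $kK$, maps to zero in $k[K/\sigma^l(F)]$ for every $l\in\Z$. Some two distinct elements $a,b$ of its support must then satisfy $a^{-1}b\in\sigma^l(F)$ for infinitely many $l$. This contradicts \eqref{sparse}.
\end{proof}

\begin{lem}\label{coinv}
The natural map $M'\otimes_UM\to M'\otimes_US\otimes_UM$ is injective.
\end{lem}
\begin{proof}
Put $\W_0=I_K\otimes_KI_K$ and $\W=I_K\otimes_K\D_K\otimes_KI_K$. These are the groups of finitely supported $\X\times\X$ matrices over $kK$ and over $\D_K$, respectively. The automorphism $\sigma$ acts on all tensor factors at once, and the map in the statement is
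\[\W_0/(\sigma-1)\W_0\longrightarrow\W/(\sigma-1)\W.\]
So it suffices to show that $\sigma$ fixes no non-zero element of $\W/\W_0$.

Let $\eta\in\W$ satisfy $\sigma\eta-\eta\in\W_0$. The entries of $\eta$ lie in $\D_F$ for some finitely generated $F\leq K$. Take $n$ as in \eqref{sparse}. The entries of $\sigma^n\eta$ are supported on finitely many sets $a\sigma^n(F)b$, and $\sigma^n\eta-\eta\in\W_0$. By \eqref{sparse}, the entries of $\eta$ have finite support. Thus $\eta\in\W_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pairing}]
Choosing bases of the $\D_\Ga$-vector spaces $I_\Ga\otimes_\Ga\D_\Ga$ and $\D_\Ga\otimes_\Ga I_\Ga$, we see that the theorem asserts the injectivity of
\[\theta_\Ga\colon H_2(\Ga;k)\longrightarrow I_\Ga\otimes_\Ga\D_\Ga\otimes_\Ga I_\Ga.\]
We first prove that $\theta_U$ is injective. Followed by the projection to $M'\otimes_U\D_U\otimes_UM$, it becomes the composition
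\[H_2(U;k)\to M'\otimes_UM\to M'\otimes_US\otimes_UM\to M'\otimes_U\D_U\otimes_UM.\]
The last two maps are injective by Lemmas~\ref{coinv} and~\ref{free}.

An element in the kernel of the first map has the form $y=(t-1)\otimes a+b\otimes(t-1)$, where $a,b\in I_U$ and $(t-1)a+b(t-1)=0$. So the image of $a$ in $M=I_K$ is fixed by $\sigma$. By \eqref{sparse}, no non-trivial element of $K$ is periodic under $\sigma$, so this image is zero. Thus $a=a'(t-1)$ with $a'\in kU$. Since $kU$ is a domain, $b=-(t-1)a'$, and hence $y=0$.

To pass to $\Ga$, view $\theta_\Ga$ as the map induced on $H_1(\Ga;-)$ by $I_\Ga\to\D_\Ga\otimes_\Ga I_\Ga$. Transfer gives a commutative square
\[\begin{array}{ccc}
H_1(\Ga;I_\Ga)&\longrightarrow&H_1(\Ga;\D_\Ga\otimes_\Ga I_\Ga)\\
\downarrow&&\downarrow\\
H_1(U;I_\Ga)&\longrightarrow&H_1(U;\D_\Ga\otimes_\Ga I_\Ga).
\end{array}\]
The left arrow is induced on $\Tor_1^{k\Ga}(-,I_\Ga)$ by the embedding $k\to k[U\backslash\Ga]$. It is injective because $I_\Ga$ has projective dimension at most one. By (D2), $\D_\Ga\otimes_\Ga I_\Ga=\D_U\otimes_UI_\Ga$. As a $kU$-module, $I_\Ga$ is the direct sum of $I_U$ and a free module. So the bottom arrow is injective because $\theta_U$ is. Hence the top arrow is injective.
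\end{proof}

\section{The pro-$p$ completion of a locally quasiconvex group}\label{prop}

In this section $\Ga\neq1$ is a locally quasiconvex hyperbolic RFR$p$ group and $\GG=\Ga_{\hp}$. By \eqref{tower} we have $\Ga\cap\NN_\infty=1$, so Lemma~\ref{approx} applies to $\Ga$. A cocycle $I_\Ga\to\La_j$ amounts to a homomorphism from $\Ga$ to a pro-$p$ semidirect product of $\La_j$ and $\QQ_j$. It therefore extends uniquely to $I_\GG$. As for any finitely presented group, the map $H_2(\Ga;k)\to H_2(\GG;k)$ is a surjection of finite groups.

Fix a minimal pro-$p$ presentation of $\GG$, with generators $x_1,\dots,x_d$ and $r=\dim H_2(\GG;k)$ relators. Let $A$ be its $r\times d$ Fox matrix over $\Z_p\cga\GG$. We use the same letter for its images over quotient rings. Modulo $p$, the entries of $A$ lie in $I_\GG$, and its cokernel is $I_\GG$.

We identify $k^r$ with $H_2(\GG;k)$ by $z\mapsto\sum_l(zA)_l\otimes(x_l-1)$. Left cocycles $w$ with values in $\La_j$ correspond to columns $W\in\La_j^d$ with $AW=0$. In these terms,
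\begin{equation}\label{formula}
\langle z;c,w\rangle=z\,c(A)\,W.
\end{equation}

\begin{lem}\label{transfer}
The following hold for all large $j$.
\begin{itemize}
\item[(a)] For every non-zero $z\in H_2(\GG;k)$, there are cocycles $c$ and $w$ with values in $\La_j$ such that $\langle z;c,w\rangle\neq0$.
\item[(b)] We have $\rk_j(A)=r$.
\end{itemize}
\end{lem}
\begin{proof}
(a) There are finitely many $z$, so we may treat them one at a time. Let $g_1,\dots,g_m$ generate $\Ga$. Lift $z$ to
\[\tilde z=\sum_{s,l}(g_s-1)\otimes C_{sl}(g_l-1)\in H_2(\Ga;k),\]
where $C$ is a matrix over $k\Ga$. Since $\Ga$ is finitely presented, there are finite matrices $P$ and $P'$ over $k\Ga$ such that left cocycles are the columns $W$ with $PW=0$, and right cocycles are the rows $c$ with $cP'=0$. The pairing with $\tilde z$ is $cCW$. Over any division ring, it is non-zero for some $c$ and $W$ if and only if
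\[\rk\begin{pmatrix}C&P'\\P&0\end{pmatrix}>\rk P+\rk P'.\]
This inequality holds over $\D_\Ga$ by Theorem~\ref{pairing}. By Lemma~\ref{approx}, it holds over $E_j$ for large $j$. Now clear denominators, on the left for $c$ and on the right for $W$.

(b) With $U$, $K$ and $S$ as in Section~\ref{pairsec}, we have $H_2(U;S)=H_2(K;\D_K)=0$. So $H_2(\Ga;\D_\Ga)=H_2(U;\D_U)=0$ by (D2) and (D3). The group $\Ga$ has a finite classifying space and cohomological dimension at most two. Computing its Euler characteristic over $\D_\Ga$ and over $k$ gives
\[\dim\D_\Ga\otimes_\Ga I_\Ga=1-\chi(\Ga)=d-\dim H_2(\Ga;k)\leq d-r.\]
For large $j$, Lemma~\ref{approx} shows that the left-hand side equals
\[\dim E_j\otimes_\Ga I_\Ga=\dim E_j\otimes_\GG I_\GG=d-\rk_j(A).\]
Hence $\rk_j(A)\geq r$, and equality holds because $A$ has $r$ rows.
\end{proof}

\begin{thm}\label{rfrp}
The pro-$p$ group $\GG$ is RFR$p$.
\end{thm}
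\begin{proof}
Let $\kappa\in\NN_\infty$. Let $\tau\in\Z_p\cga\GG^d$ be the row of Fox derivatives of a lift of $\kappa$ to the free pro-$p$ group on the $x_l$, and put $B=\binom A\tau$.

We use the Crowell exact sequence in the following form. If $\NN$ is a closed normal subgroup of $\GG$ and $R$ is $\Z_p$ or $k$, then $H_1(\NN;R)$ embeds in the cokernel of $A$ over $R\cga{\GG/\NN}$. When $\kappa\in\NN$, its class is sent to that of $\tau$.

Since $\kappa$ is torsion in $\GG_i^{\rm ab}$, the matrices $A$ and $B$ have the same rank on $\Q_p[\GG/\GG_i]$. Reduction modulo $p$ cannot increase ranks, so
\begin{equation}\label{upper}
\rk_{\GG_i}(B)\leq r\qquad\text{for all }i.
\end{equation}
Fix $j$ as in Lemma~\ref{transfer}, and write $\La=\La_j$ and $E=E_j$.

\begin{claim}\label{twist}
Let $X$ be a finite-dimensional right $k\cga\GG$-module on which $\NN_\infty$ acts trivially. For the diagonal right action on $X\otimes_kE$, we have
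\[(X\otimes E)\,\tau\subseteq(X\otimes E)^rA.\]
\end{claim}

Let $n=\dim X$, and let $\rho(g)$ be the matrix of $g$ on $X$. The substitution $g\mapsto\rho(g)g$ turns $A$ and $B$ into matrices $A_X$ and $B_X$ over $k\cga\GG$. These describe the actions of $A$ and $B$ on the left $E$-space $X\otimes E$.

For large $i$, the group $\GG_i$ acts trivially on $X$, and then $X\otimes k[\GG/\GG_i]$ is free of rank $n$ over $k[\GG/\GG_i]$. So $\rk_{\GG_i}(B_X)\leq nr$ by \eqref{upper}. Every open subgroup containing $\NN_j$ contains $\GG_i$ for large $i$, so \eqref{harris} gives $\rk_j(B_X)\leq nr$. On the other hand, all composition factors of $X$ are trivial, so $\rk_j(A_X)\geq n\rk_j(A)=nr$. Thus $A_X$ and $B_X$ have the same row space over $E$, which proves the claim.

Taking $X=k$, we get $\tau=uA$ over $E$, for a unique $u\in E^r$. So every left cocycle with values in $\La$ vanishes on $\kappa-1$. This holds for all $\kappa\in\NN_\infty$. Applying the anti-involution $g\mapsto g^{-1}$, we get the same for right cocycles.

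\begin{claim}\label{integral}
The entries of $u$ lie in $\La$.
\end{claim}

Let $c$ be a right cocycle with values in $\La$, let $W\in\La^d$ satisfy $AW=0$, and let $f\colon\La\to k$ be a continuous linear functional. Then $f$ factors through the group algebra $Y$ of a finite quotient of $\QQ_j$. We also write $c$ for its composition with $\La\to Y$. Let $X=k\oplus Y$, with the action
\[(\alpha,y)g=\bigl(\alpha,\ \alpha\,c(g-1)+yg\bigr).\]
By the previous paragraph, $\NN_\infty$ acts trivially on $X$.

Define a continuous linear map $\nabla\colon k\cga\GG\to Y\otimes\La$ by $\nabla g=c(g-1)\otimes g$. In $X\otimes E=E\oplus(Y\otimes E)$ we have
\[(e,0)\lambda=(e\lambda,\ e\cdot\nabla\lambda)\qquad\text{for }e\in E,\ \lambda\in k\cga\GG,\]
where $e$ multiplies the second tensor factor on the left. Apply Claim~\ref{twist} to the vector $(1,0)$. By the uniqueness of $u$, there is $u'\in(Y\otimes E)^r$ with
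\[\nabla\tau=u\cdot\nabla A+u'A.\]
The diagonal action on $Y\otimes E$ factors through $\La$, commutes with the left action of $E$, and preserves $Y\otimes\La$. Multiplying on the right by $W$ removes the last term. Applying $f\otimes1$, we obtain
\[ub=(f\otimes1)\bigl((\nabla\tau)W\bigr)\in\La,\qquad\text{where }b=(f\otimes1)\bigl((\nabla A)W\bigr)\in\La^r.\]

Let $\varepsilon\colon\La\to k$ be the augmentation. The map $1\otimes\varepsilon\colon Y\otimes\La\to Y$ is right $\La$-linear and sends $\nabla A$ to $c(A)$. So $\varepsilon(b)=f(c(A)W)\in k^r$. By \eqref{formula} and Lemma~\ref{transfer}(a), these columns span $k^r$ as $c$, $W$ and $f$ vary. By Nakayama's lemma, the columns $b$ generate the right module $\La^r$. Since $ub\in\La$ for all of them, Claim~\ref{integral} follows.

Hence $\tau$ vanishes in the cokernel of $A$ over $\La_j$, which means that $\kappa$ vanishes in $H_1(\NN_j;k)$. This holds for all large $j$, and $H_1(\NN_\infty;k)=\varprojlim_jH_1(\NN_j;k)$. As $\kappa$ was arbitrary, $H_1(\NN_\infty;k)=0$. Therefore $\NN_\infty=1$.
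\end{proof}

\begin{thm}\label{gradient}
Every finitely generated closed subgroup $\HH\leq\GG$ is procyclic or has positive rank gradient.
\end{thm}
\begin{proof}
Suppose that $\HH\neq1$. Then $\HH$ is infinite, so $\RG(\HH)\geq0$. Assume that $\RG(\HH)=0$. A free pro-$p$ group of rank $n$ has rank gradient $n-1$, so it suffices to prove that $\HH$ is free, that is, that $H_2(\HH;k)=0$.

Let $0\neq z\in H_2(\HH;k)$. This group is the inverse limit of the $H_2(\UU;k)$ over the open subgroups $\UU\geq\HH$, so $z$ has non-zero image in one of them. Such a $\UU$ is the pro-$p$ completion of $\Ga\cap\UU$, which satisfies the same hypotheses as $\Ga$. We may therefore assume that $z$ has non-zero image in $H_2(\GG;k)$.

Let $h_1,\dots,h_m$ generate $\HH$. By Theorem~\ref{rfrp} and Lemma~\ref{rg}, for large $j$ there is a matrix $B$ of relations with $\rk_j(B)=m-1$. Also, for large $j$, the column $(h_l-1)_l$ is non-zero over $\La_j$. It then spans the space of columns over $E_j$ killed by $B$. So for every left cocycle $w\colon I_\GG\to\La_j$, there is $e\in E_j$ with $w(h_l-1)=(h_l-1)e$ for all $l$.

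Write $z=\sum_la_l\otimes(h_l-1)$, with $a_l\in I_\HH$ and $\sum_la_l(h_l-1)=0$. For every right cocycle $c$,
\[\langle z;c,w\rangle=\sum_lc(a_l)(h_l-1)e=c\Bigl(\sum_la_l(h_l-1)\Bigr)e=0.\]
This contradicts Lemma~\ref{transfer}(a).
\end{proof}

\section{The $p$-genus of a locally quasiconvex group}\label{genus}

We first record why abelian subgroups do not collapse in the completion. The corresponding step in \cite{Mor} uses nilpotent quotients.

\begin{lem}\label{cyclic}
Let $G$ be a finitely generated RFR$p$ group, and let $H\leq G$ be finitely generated. If the closure of $H$ in $G_{\hp}$ is procyclic, then $H$ is cyclic.
\end{lem}
\begin{proof}
The group $H$ is free abelian of finite rank. The subgroups $H\cap N_j$ form a descending chain of direct summands with trivial intersection, so $H\cap N_j=1$ for some $j$. Then the finite-index subgroup $H\cap G_j$ of $H$ embeds in the free abelian group $G_j/N_j$. By \eqref{tower}, its closure in $\GG_j/\NN_j$ has $\Z_p$-rank equal to the rank of $H$. So this rank is at most one.
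\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}]
We may assume that $G\neq1$. Theorems~\ref{rfrp} and~\ref{gradient} show that (1) implies (2).

Assume (2). Then $G$ is RFR$p$, being a finitely generated subgroup of $G_{\hp}$. We check condition (b) of Corollary~\ref{criterion}. Suppose that $H=\langle C,t\rangle\leq G$ is an ascending HNN extension of a non-trivial group $C=\langle c_1,\dots,c_m\rangle$. Write $H=K\rtimes\langle t\rangle$, where $K$ is the normal closure of $C$.

There are $m$ relations expressing each $tc_it^{-1}$ as a word in the $c_l$. Their Fox derivatives with respect to the $c_l$ form a matrix $t\,\mathrm{Id}-J$, with $J$ over $kC$. This matrix is invertible over $\D_K(\!(t^{-1})\!)$, so it has rank $m$ over $\D_H$. By Lemmas~\ref{approx} and~\ref{rg}, applied to the $m+1$ generators $t,c_1,\dots,c_m$, the closure of $H$ has rank gradient at most zero. So it is procyclic, and $H$ is cyclic by Lemma~\ref{cyclic}. This is impossible, since $H$ maps onto $\Z$ with non-trivial kernel. Thus (1) holds.

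Finally, let $\HH\leq G_{\hp}$ be a closed subgroup generated by two elements. If it is procyclic, then it is trivial or $\Z_p$. Otherwise $\RG(\HH)>0$, and Lemma~\ref{rg} shows that every relation between the two generators vanishes over every $\La_j$. Since $\NN_\infty=1$, every relation is zero. So $I_\HH$ is a free module, and $\HH$ is a free pro-$p$ group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The group $\Ga$ satisfies condition (1) of Theorem~\ref{char}, and condition (2) depends only on the pro-$p$ completion. Hence $G$ satisfies (1). Together with Corollary~\ref{criterion}, this gives (ii).

For (i), let $H=\langle x,y\rangle\leq G$. If $H$ is cyclic, then it is free because $G$ is torsion-free. Otherwise, by Lemma~\ref{cyclic} and Theorem~\ref{char}, its closure is a free pro-$p$ group of rank two. By the Hopf property, $x$ and $y$ form a basis of this closure. So they generate a free group of rank two.
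\end{proof}

\begin{proof}[Proof of Corollary~\ref{limit}]
A hyperbolic limit group is residually free, and hence RFR$p$. Its finitely generated subgroups are virtual retracts \cite{Wil}, so they are quasiconvex.

The only closed hyperbolic surface group that is not a limit group is the one of Euler characteristic $-1$. For this group $L$, the first term $L_1$ of the series of Section~\ref{prelim} has index $p^2$, so it is a hyperbolic limit group. The rest of the series of $L$ is the series of $L_1$. Hence $L$ is again locally quasiconvex and RFR$p$. In all cases Theorem~\ref{main} applies.
\end{proof}

\end{document}
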